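\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[X-ray tomography fails below $C^{1,1}$]{X-ray tomography fails on surfaces below $C^{1,1}$ regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Geodesic X-ray transform, non-uniqueness, H\"older metrics, averaging}
\subjclass[2020]{44A12, 53C22, 53C65, 34C29}

\begin{document}

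\begin{abstract}
For every $\alpha<1$ we construct a $C^{1,\alpha}$ metric in the plane, arbitrarily close to the Euclidean one, whose geodesic X-ray transform is not injective on smooth compactly supported functions. The metric has unique geodesics and a strictly convex function, and it is Euclidean outside a thin annulus. Every smooth function on the disc enclosed by the annulus extends to a function in the kernel. Consequently $C^{1,1}$ is the exact H\"older threshold for X-ray tomography near the Euclidean disc. Most of the work goes into building layers of thin wave guides that get around the moment conditions of the Radon transform.
\end{abstract}

\maketitle

\section{Introduction}

Can a function hide from all the geodesics of an almost Euclidean metric?
It cannot if closeness is measured in $C^{1,1}$, since Ilmavirta and Kykk\"anen~\cite{IK23} proved that the geodesic X-ray transform of a simple $C^{1,1}$ manifold is injective.
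They regard this regularity as optimal because the geodesics of a $C^{1,\alpha}$ metric may branch when $\alpha<1$ (see~\cite{Har50}).
This leaves open whether injectivity itself is lost, and the smooth theory suggests that it might not be.
A metric on the disc that is $C^1$-close to the Euclidean one is non-trapping and has a strictly convex boundary, and the transform is now known to be injective on all smooth surfaces with these two properties~\cite{TT26,LG26}.

We show that injectivity is lost, for a metric whose geodesics do not branch.
In fact the data can carry no information at all about the function in a given disc.
We write $B_r$ for the open disc of radius~$r$ about the origin of~$\R^2$.

\begin{theorem}
\label{thm:main}
Let $0<\alpha<1$ and $0<\kappa<1$.
There is a function $W$ with $\norm{W}_{C^{1,\alpha}(\R^2)}<\kappa$, supported in $\{1<\abs{x}<1+\kappa\}$ and smooth outside one circle, so that the metric $g=(1+W)\abs{\der x}^2$ has the following properties.
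\begin{enumerate}[(1)]
\item\label{main1} The geodesic equation has a unique solution for every initial condition, and $\abs{x}^2$ is strictly convex along all geodesics.
\item\label{main2} Every $f_0\in C^\infty(\overline{B_1})$ has an extension $f\in C_c^\infty(B_{1+\kappa})$ that integrates to zero over every geodesic of~$g$.
\end{enumerate}
\end{theorem}

The example can be planted in any surface, for instance a simple one or a closed hyperbolic one.

\begin{theorem}
\label{thm:dense}
Let $(M,g)$ be a smooth compact Riemannian surface, let $U$ be a non-empty open subset of its interior, and let $0<\alpha<1$.
Arbitrarily close to~$g$ in $C^{1,\alpha}$ there is a metric~$\tilde g$ with unique geodesics, equal to~$g$ outside~$U$, with the following property.
The functions in an infinite-dimensional subspace of $C_c^\infty(U)$ integrate to zero over all closed geodesics of~$\tilde g$ and over all geodesics of~$\tilde g$ with end points outside~$U$.
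\end{theorem}

Together with~\cite{IK23}, which supplies the case $\alpha=1$, this locates the threshold.

\begin{corollary}
\label{cor:sharp}
Let $0<\alpha\le1$.
Consider the $C^{1,\alpha}$ metrics on $\overline{B_1}$ that have unique geodesics and are Euclidean outside $B_{1/2}$.
The X-ray transform is injective on Lipschitz functions for all such metrics in some $C^{1,\alpha}$-neighbourhood of the Euclidean metric if and only if $\alpha=1$.
\end{corollary}

The metric of theorem~\ref{thm:main} consists of infinitely many smooth concentric layers.
A function placed in each layer cancels, up to a very small error, the data of everything inside that layer.
In the Euclidean plane this is impossible because of the moment conditions of the Radon transform~\cite{Hel99}.
We get around them with thin straight wave guides.
A suitable function that is odd across a guide is almost invisible, except to rays that cross the guide in a window of small angles.
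Its data is thus concentrated near a single line, and we arrange for it to have a non-zero first moment.
Many guides together then reproduce any given data at low frequency.
The guides are grouped in fans that point away from finitely many centres.
For this reason the high frequency part of their data can be cancelled near the centres by the Euclidean inversion formula.

\begin{remark}
Our metrics have conjugate points, so theorem~\ref{thm:main} does not concern simple metrics rougher than $C^{1,1}$.
We also obtain no counterexample in dimensions three and higher or for the non-linear lens rigidity problem.
\end{remark}

\subsection{Related results}

Injectivity on smooth simple surfaces is due to Mukhometov~\cite{Muk77}.
The low regularity theory of~\cite{IK23} has been extended to tensor fields in non-positive curvature~\cite{IK24}, and to rougher functions when the metric has more derivatives~\cite{IKL23,KMS26}.
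Radial $C^{1,1}$ metrics are treated in~\cite{dHI17}.
For smooth metrics in dimensions three and higher, a strictly convex function can replace simplicity~\cite{UV16}.
On surfaces, conjugate points allow singularities to cancel~\cite{MSU15}.
This destroys stability but, by~\cite{TT26,LG26}, not injectivity.
We know of no earlier non-trapping Riemannian surface with strictly convex boundary whose scalar X-ray transform has a kernel.

The closest negative result is Boman's smooth positive weight whose weighted Radon transform is not injective~\cite{Bom93}.
Like ours, his function is an infinite sum of oscillating pieces that accumulate at a circle.
A weight, however, depends freely on position and direction, while a conformal factor depends on position only.
Theorem~\ref{thm:main} is also analogous to the failure of unique continuation for elliptic equations with H\"older coefficients~\cite{Pli63}, a phenomenon that gives counterexamples to the partial data Calder\'on problem~\cite{DKN20}.

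Our tools are classical.
We use averaging and adiabatic invariance to all orders~\cite{Len59,Kru62}, and an iteration with smoothing in the manner of Nash~\cite{Nas56}.

\subsection{Preliminaries}

Let $W$ be supported in~$B_3$ and small in~$C^1$.
Divide the arc length element of $g=(1+W)\abs{\der x}^2$ by $1+W$ and call the result $\der\sigma$.
In this parameter the geodesics solve
\begin{equation}
\label{eq:newton}
\ddot x=\tfrac12\nabla W(x),\qquad\abs{\dot x}^2=1+W(x),
\end{equation}
and we call them the \emph{rays} of~$W$.
The integral of~$f$ over a geodesic equals $\int F\,\der\sigma$ with $F=(1+W)f$.
Integrals over rays are always taken with respect to $\der\sigma$.
In either parameter $\abs{x}^2$ is strictly convex, so a ray meets each~$B_r$ in at most one segment.

We regard the geodesic flow as a flow on $\R^2\times S^1$.
For smooth~$W$ let $\Lambda(W)$ be the supremum of the norm of its differential over times $\abs{t}\le10$.

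Put $\omega=(\cos\psi,\sin\psi)$ and $\nu=(-\sin\psi,\cos\psi)$.
The oriented line $l=(\psi,p)$ is $p\nu+\R\omega$.
We integrate over lines with the measure $\der\psi\,\der p$.
It is preserved when rays are followed from one Euclidean region to another.
By Santal\'o's formula the ray integrals of~$F$ add up to $2\pi\int F\,\der x$ in this measure.
If $W$ vanishes near the point $p\nu$, we let $I^+F(l)$ be the integral of~$F$ over the half-ray that starts at $p\nu$ in the direction~$\omega$.

\section{Proof of theorem~\ref{thm:main}}

We derive the theorem from the following lemma, which is proved in sections~\ref{sec:setup}--\ref{sec:plane}.

\begin{lemma}[One layer]
\label{lma:layer}
Let $0<\alpha<1$.
There is $A\ge1$, and for each integer $N\ge0$ there is $K(N)$, so that the following holds whenever $K\ge K(N)$ and $1\le R\le2$.
Put $\Omega=\{R<\abs{x}<R+10/\log K\}$.
There is $W\in C_c^\infty(\Omega)$ with these properties for all $k\le N$:
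\begin{enumerate}[(1)]
\item $\norm{W}_{C^{1,\alpha}}\le K^{-1}$, $\norm{W}_{C^k}\le K^{A(k+1)}$ and $\Lambda(W)\le K^A$.
\item Let $\rho$ be a smooth function of lines, supported in $\{\abs{p}\le R\}$, with $\int\rho=0$.
Then there is $F\in C_c^\infty(\Omega)$, independent of~$k$, with $\int F\,\der x=0$ and $\norm{F}_{C^k}\le K^{A(k+1)}\norm{\rho}_\infty$, so that
\[
\abs{I^+F+\rho}\le K^{1-k}\norm{\rho}_{C^k}\quad\text{on }\{\abs{p}\le R\}.
\]
The same bound holds for the integral of~$F$ over any ray of~$W$ that misses~$\overline{B_R}$.
\end{enumerate}
\end{lemma}

It is essential that $A$ does not depend on~$N$.

\begin{proof}[Proof of theorem~\ref{thm:main}]
Put $K_{j+1}=K_j^{100A}$, $R_1=1+\kappa/3$ and $R_{j+1}=R_j+10/\log K_j$.
Take $K_1$ so large that $R_\infty=\lim R_j<1+\kappa$ and $\sum K_j^{-1}<\kappa/100$.
Choose $N_j\to\infty$ with $K_j\ge K(N_j)$, and let $W_j$ be given by lemma~\ref{lma:layer} with the parameters $N_j$, $K_j$ and~$R_j$.
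Put $W^j=W_1+\dots+W_j$ and $W=\lim W^j$.
Then $W$ has the required norm and support, and it is smooth where $\abs{x}\ne R_\infty$.

\ref{main1}
A ray crosses each layer at most twice, so
\begin{equation}
\label{eq:lip}
\Lambda(W^j)\le\prod_{i\le j}K_i^{2A}\le K_j^{4A}.
\end{equation}
The geodesic vector fields of~$W$ and~$W^j$ differ by $\Order(K_{j+1}^{-1})$.
Let $\zeta$ be any integral curve of the former and let $\Phi^j$ be the flow of the latter.
Differentiating $\Phi^j_{t-t'}(\zeta(t'))$ in~$t'$ gives
\[
\abs{\zeta(t)-\Phi^j_t(\zeta(0))}=\Order(K_j^{4A}K_{j+1}^{-1})\to0\quad\text{for }\abs{t}\le10.
\]
Hence the geodesics of~$g$ are unique, and they are the limits of those of the smooth approximations.
Convexity of $\abs{x}^2$ follows from the smallness of $\norm{W}_{C^1}$.

\ref{main2}
Extend $f_0$ to $F_0\in C_c^\infty(B_{R_1})$ with $\int F_0\,\der x=0$, and put $W^0=0$.
Suppose that $F_0,\dots,F_j$ have been defined and have zero integrals.
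Let $r_j(l)$ be the integral of $F_0+\dots+F_j$ over the ray of~$W^j$ that leaves along~$l$.
This function is smooth and supported in $\{\abs{p}\le R_{j+1}\}$, and $\int r_j=0$ by Santal\'o's formula.
Let $F_{j+1}$ be given by lemma~\ref{lma:layer} for the layer $W_{j+1}$ and $\rho=r_j/2$.

Consider a ray of $W^{j+1}$ that meets $\overline{B_{R_{j+1}}}$.
It leaves this disc along a line~$l$, and its reverse leaves along a line~$l'$.
Since $r_j(l)=r_j(l')$, the integral of $F_0+\dots+F_{j+1}$ over the ray is
\[
(\rho+I^+F_{j+1})(l)+(\rho+I^+F_{j+1})(l'),
\]
where $I^+$ refers to $W_{j+1}$.
The remaining rays are rays of $W_{j+1}$ that miss the disc.
Therefore
\begin{equation}
\label{eq:step}
\norm{r_{j+1}}_\infty\le K_{j+1}^{1-k}\norm{r_j}_{C^k}\quad\text{for }k\le N_{j+1}.
\end{equation}

Fix $k\ge5$ and put $m_j=1+\max_{i\le j}\norm{r_i}_\infty$.
Only finitely many layers have $N_j\le k$, and we absorb them and~$F_0$ into constants~$C_k$.
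By~\eqref{eq:lip} and lemma~\ref{lma:ode}\ref{ode1} with $D=K_j^{4A}$, the derivatives of~$\Phi^j$ of order $i\le k$ are at most $C_kK_j^{24Ai}$.
Hence
\[
\norm{r_j}_{C^k}\le C_km_jK_j^{25A(k+1)}=C_km_jK_{j+1}^{(k+1)/4},
\]
and~\eqref{eq:step} gives $\norm{r_{j+1}}_\infty\le C_km_jK_{j+1}^{-k/2}$.
It follows that $m_j$ is bounded, and then that $\norm{r_j}_\infty$ decays faster than any power of~$K_j$.
So does every $C^k$ norm of~$F_j$ and of $F_j/(1+W_j)$.
Thus
\[
f=F_0+\sum_{j\ge1}\frac{F_j}{1+W_j}
\]
is a smooth extension of~$f_0$ supported in $\overline{B_{R_\infty}}$.
By part~\ref{main1}, its integral over any geodesic is a limit of values of~$r_j$, and so it vanishes.
\end{proof}

\section{Proof of theorem~\ref{thm:dense} and corollary~\ref{cor:sharp}}

\begin{proof}[Proof of theorem~\ref{thm:dense}]
In normal coordinates about a point of~$U$ we have $g=\abs{\der x}^2+\Order(\abs{x}^2)$.
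Cutting off the second term makes the metric Euclidean in $B_{3r}$ and changes it by $\Order(r^{1-\alpha})$ in $C^{1,\alpha}$.
Fix a small~$r$ and multiply the metric by $1+W(x/r)$, where $W$ comes from theorem~\ref{thm:main} with $\kappa\le r^2$.
The functions $f(x/r)$ integrate to zero over each passage of a geodesic through $B_{2r}$, and they span an infinite-dimensional space.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:sharp}]
Theorem~\ref{thm:dense} covers $\alpha<1$.
For $\alpha=1$ we use \cite[Theorem~1]{IK23}.
It gives injectivity on Lipschitz functions for a $C^{1,1}$ metric on the closed ball under three conditions.
The index form, integrated over the sphere bundle, must dominate a multiple of the squared $L^2$ norm on normal fields with zero boundary values.
Any two points must be joined by a unique interior geodesic whose length depends continuously on them.
The square of the exit time must be Lipschitz.

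For a small $C^{1,1}$ perturbation the curvature is small in $L^\infty$, so the first condition follows from the Poincar\'e inequality along geodesics.
The second follows from the contraction principle and the convexity of $\abs{x}^2$.
The third holds because the flow is Lipschitz and the metric is Euclidean near the boundary.
\end{proof}

\section{Parameters, guides and fans}
\label{sec:setup}

This section defines the function~$W$ of lemma~\ref{lma:layer} and writes the ray equation in coordinates adapted to it.

\subsection{Parameters}

We let $K\to\infty$ and put
\begin{gather*}
h=1/\log K,\qquad\Delta=K^{1/C_1},\qquad\eps=\Delta^{-C_0},\qquad T_*=\Delta/\eps,\\
n=2\lceil K^{20}\rceil,\qquad\lambda=K^{-50},\qquad\theta=K^{-200/(1-\alpha)},\qquad\delta=\theta\lambda.
\end{gather*}
There will be $n$ fans.
A guide will have width about~$\delta$ and length $2\lambda T_*$, and it will bend rays by angles of order~$\theta$.
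The absolute constant $C_0\ge2$ is fixed in the proof of lemma~\ref{lma:growth}.
In a power $\Delta^C$ the letter~$C$ denotes an absolute constant that may depend on~$C_0$ but not on~$C_1$.
Finitely many such constants occur.
We take $C_1$ larger than all of them, so that always $\Delta^C\le K$.
In a power $K^A$ the letter~$A$ denotes a constant that depends only on~$\alpha$ and may change from line to line.

The construction also depends on an integer~$P$, chosen last in terms of~$N$.
Implicit constants and terms $o(1)$ may depend on $\alpha$, $N$, $P$ and the number of derivatives taken, but on nothing else.
A function is \emph{moderate} if it and each of its derivatives are bounded by $K^{o(1)}$.
A quantity is \emph{negligible} if it is $\Order(K^{-N'})$, where $N'\to\infty$ as $P\to\infty$.
For functions this refers to the supremum norm.
Multiplication by~$K^A$ preserves negligibility.

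\subsection{The profile of a guide}

Fix a smooth, even and $1$-periodic function~$q$ with $q(z)=1-z^2$ for $\abs{z}\le\frac1{10}$.
We require that $q'<0$ on $(0,\frac15)$, that $q$ is convex near~$\frac15$, and that $q=0$ on $[\frac15,\frac45]$.
Fix a non-zero $a\in C_c^\infty(-1,1)$.
Let $\xi_1$ and~$\xi_2$ be smooth and non-decreasing, with $\xi_1=0$ on $(-\infty,0]$, $\xi_1=1$ on $[1,\infty)$, $\xi_2=0$ on $(-\infty,2]$ and $\xi_2(t)=t-3$ on $[4,\infty)$.
Define
\begin{align*}
\chi(T)&=\xi_1\Bigl(\frac{T_*-\abs{T}}{\Delta}\Bigr)\Bigl(1+\eps\Delta\,\xi_2\Bigl(\frac{\abs{T}}{\Delta}\Bigr)\Bigr)^{-2},\\
Q(T,z)&=\chi(T)q(z)+\eps a'(T/\Delta)\,q(z-\tfrac12).
\end{align*}
All derivatives of~$Q$ with respect to $(T/\Delta,z)$ are bounded.
The function~$\chi$ equals one for $\abs{T}\le2\Delta$ and is non-increasing in~$\abs{T}$.
Its particular form prevents nearby rays from separating exponentially (lemma~\ref{lma:growth}).
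The small second term of~$Q$ produces the first moment (lemma~\ref{lma:moment}).
We also need an odd function $\phi\in C_c^\infty(-\frac1{10},\frac1{10})$, which is chosen in lemma~\ref{lma:phi}.

\subsection{Fans}

Put $R_0=R+5h$ and $y(s)=R_0(\cos s,\sin s)$.
A line with $\abs{p}<R+4h$ leaves $B_{R_0}$ at $y(s)$, where $s=\psi+\arcsin(p/R_0)$.
We use $(s,p)$ as coordinates for these lines.
The change of coordinates is moderate, and $\der s\,\der p=\der\psi\,\der p$.

For $1\le i\le n$ let $s_i=2\pi i/n$.
Let $t_i=R+7h+iK\lambda$ for odd~$i$ and $t_i=R+9h+iK\lambda$ for even~$i$.
A line with $s=s_i$ and $\abs{p}<R+4h$ leaves $B_{t_i}$ at a point $c=y(s_i)+r\omega$ with $r\ge2h$.
We label these lines by a parameter~$b$ with $\der b=r\,\der\psi$.
The $i$th \emph{fan} is the region with coordinates
\[
x=c(b)+\lambda T\omega(b),\qquad\abs{T}\le2T_*.
\]
The fans are disjoint.
Let $0\le\beta(b)\le1$ be moderate, with $\beta=1$ where $\abs{p}\le R+3h$ and $\beta=0$ where $\abs{p}\ge R+\frac72h$.

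For each $\tilde b\in\delta\Z$ with $\beta(\tilde b)\ne0$ we introduce the scaled Cartesian coordinates
\[
\tilde T=\lambda^{-1}(x-c(\tilde b))\cdot\omega(\tilde b),\qquad\tilde z=\delta^{-1}(x-c(\tilde b))\cdot\nu(\tilde b).
\]
The rectangle $\abs{\tilde T}\le T_*$, $-\frac15\le\tilde z\le\frac7{10}$ is a \emph{guide}, and the line labelled by~$\tilde b$ is its axis.
On this guide we set
\[
W=\theta^2\beta(\tilde b)Q(\tilde T,\tilde z),\qquad F_{i,\tilde b}=a(\tilde T/\Delta)\phi(\tilde z).
\]
The function $F_{i,\tilde b}$ vanishes outside this guide, and $W$ vanishes outside all guides.

Write $b=\tilde b+\delta z$ with $-\frac14\le z\le\frac34$.
Since $c'=\nu+r'\omega$ and $\omega'=\nu/r$, Taylor's formula shows that $\lambda^{-1}(\tilde T-T,\tilde z-z)$ is affine in~$T$, with coefficients moderate in $(z,b)$.
So the guides are disjoint and $W$ is smooth.
It is supported in $\{R+6h<\abs{x}<R+10h\}$, and
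\begin{equation}
\label{eq:Wbounds}
\norm{W}_{C^k}=\Order(\theta^2\delta^{-k}),\qquad\norm{W}_{C^{1,\alpha}}=\Order(\theta^{1-\alpha}\lambda^{-2})=\Order(K^{-100}).
\end{equation}
In particular a ray stays within $\Order(\theta/\lambda)$ of a line in~$B_3$, in both position and direction.

\subsection{Rays nearly parallel to the guides}

We write $\Err$ for any smooth function of $(T,z,v,b)$ with the following three properties.
It is $1$-periodic in~$z$.
It is independent of~$z$ for $\abs{T}\ge\frac32T_*$.
For $\abs{v}\le4T_*^2$, it and all its derivatives with respect to $(T/\Delta,z,v,b)$ are $\Order(T_*^5)$.
By the previous paragraph, in a fan we have
\[
W=\theta^2\mathbf Q(T,b/\delta,b),\qquad\mathbf Q(T,z,b)=\beta(b)Q(T,z)+\lambda\Err.
\]
A ray with direction angle~$\psi$ and Euclidean arc length~$\tau$ satisfies
\begin{equation}
\label{eq:ray}
\begin{gathered}
\frac{\der b}{\der\tau}=\frac{\sin(\psi-\psi(b))}{1+\lambda T/r},\qquad
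\lambda\frac{\der T}{\der\tau}=\cos(\psi-\psi(b))-r'\frac{\der b}{\der\tau},\\
\frac{\der\psi}{\der\tau}=\frac{\nu(\psi)\cdot\nabla W}{2(1+W)}.
\end{gathered}
\end{equation}
Put $z=b/\delta$ and $\psi=\psi(b)+\theta v$, and use $T$ as time.
For $\abs{v}\le4T_*^2$ we get $\der\sigma=\lambda(1+\lambda\Err)\,\der T$ and
\begin{equation}
\label{eq:system}
z'=v+\lambda\Err,\qquad v'=\tfrac12\beta(b)\partial_zQ(T,z)+\lambda\Err,\qquad b'=\delta z'.
\end{equation}
We treat $z$ and~$b$ as independent unknowns, with initial values $(z_0,v_0,b_0)$ at $T=-2T_*$.
A general solution is then a ray for a shifted fan, whose guides are placed at $\tilde b\in b_0-\delta z_0+\delta\Z$.

The \emph{model system} is~\eqref{eq:system} with $\lambda=\delta=0$.
The \emph{energy} is $E=v^2-\beta Q$, and $E'=-\beta\partial_TQ+\Order(\lambda\Delta^C)$.
Hence $E$ varies by at most~$3$ along a solution, and the monotonicity of~$\chi$ gives
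\begin{equation}
\label{eq:energy}
E(T)\ge E(T_0)-\Order(\eps)\quad\text{for all $T$ and all }\abs{T_0}\le2\Delta.
\end{equation}
We call the range of energies $[\Delta^{-1/100},\Delta^{1/100}]$ the \emph{window}.

\section{Lemmas in a single fan}
\label{sec:fan}

\subsection{An almost invisible function}

A solution of $z''=\frac12q'(z)$ with energy $E\ge-\frac12$ travels from~$0$ to $z\in[-\frac1{10},\frac1{10}]$ in the signed time $t(z,E)=\arcsin(z/\sqrt{1+E})$.
Put
\[
\mu_k(E)=\int\phi(z)\,t(z,E)^k\,\partial_zt(z,E)\,\der z.
\]
Note that $\mu_0=0$ because $\phi$ is odd.

\begin{lemma}
\label{lma:phi}
The odd function~$\phi$ can be chosen so that $\int_0^\infty\mu_1(\eta^2)\,\der\eta=1$ and, for all $k<P$, we have $\mu_k(E)=\Order(\abs{E}^P)$ as $E\to0$ and $\mu_k(E)=\Order(E^{-P})$ as $E\to\infty$.
\end{lemma}

\begin{proof}
The two estimates hold if $\phi$ is orthogonal to the polynomials of degree at most~$2P$ and to the functions $\partial_E^j(t^k\partial_zt)|_{E=0}$ with $j,k<P$.
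Only the odd ones among these impose a condition.
They span a finite-dimensional space~$\mathcal V$ of polynomials in $z$, $\arcsin z$ and $(1-z^2)^{-1/2}$.
On the other hand
\[
\int_0^\infty(t\,\partial_zt)(z,\eta^2)\,\der\eta
=\sum_{j\ge0}\frac{(2j)!!}{(2j+1)!!}\,z^{2j+1}\int_0^\infty\frac{\der\eta}{(1+\eta^2)^{j+1}}
=\frac\pi2\operatorname{artanh}z.
\]
All these functions are analytic on $(-1,1)$.
Near $z=1$ the elements of~$\mathcal V$ are meromorphic in $\sqrt{1-z}$, while $\operatorname{artanh}$ has a logarithmic singularity.
So $\operatorname{artanh}$ agrees with no element of~$\mathcal V$ on $(-\frac1{10},\frac1{10})$.
Some odd test function is therefore orthogonal to~$\mathcal V$ but not to $\operatorname{artanh}$, and we normalize it.
\end{proof}

Consider a guide with $\beta(\tilde b)=1$.
A \emph{visit} is a maximal segment of a ray in $\{\abs{\tilde z}<\frac14,\ \abs{\tilde T}<2\Delta\}$ that meets the support of $F_{i,\tilde b}$.
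A ray makes $\Order(\delta^{-1})$ visits in all.
By~\eqref{eq:newton}, in the time $\sigma/\lambda$ a visit satisfies exactly
\[
\tilde z''=\tfrac12q'(\tilde z),\qquad\tilde T'=\pm\sqrt{1-\theta^2E},
\]
where the constant $E=(\tilde z')^2-q(\tilde z)$ is the energy of the visit.
For solutions of~\eqref{eq:system} it differs from the energy defined above by $\Order(\lambda\Delta^C)$.

\begin{lemma}
\label{lma:visit}
The integral of $a(\tilde T/\Delta)\phi(\tilde z)$ over a visit is negligible unless the energy of the visit is in the window.
The same holds for the model system with $\beta=1$.
\end{lemma}

\begin{proof}
Let $\varrho=\tilde T'$, so that $\varrho=1$ for the model system.
Suppose first that $E\ge-\Delta^{-1/100}$.
One crossing of $[-\frac1{10},\frac1{10}]$, with $\tilde z=0$ at $\tilde T=T$, contributes
\begin{equation}
\label{eq:crossing}
\int a\Bigl(\frac{T\pm\varrho t}{\Delta}\Bigr)\phi\,\partial_zt\,\der z
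=\sum_{k<P}\frac{(\pm\varrho)^k}{k!\,\Delta^k}\,a^{(k)}\Bigl(\frac T\Delta\Bigr)\mu_k(E)+\Order(\Delta^{-P}).
\end{equation}
Outside the window this is $\Order(\Delta^{-P/100})$ by lemma~\ref{lma:phi}, and a visit contains $\Order(\Delta)$ crossings.

If $E<-\Delta^{-1/100}$, then $\tilde z$ oscillates periodically and symmetrically over the whole support of~$a$.
Since $\phi$ is odd, $\phi(\tilde z)$ has zero mean.
For small~$\abs{E}$ the convexity of~$q$ gives $\abs{q'}\ge\abs{E}$ at and near the turning points, on their inner side.
So the period is $\Order(\abs{E}^{-1/2})=\Order(\Delta^{1/200})$, and integrating by parts $P$ times proves the claim.
\end{proof}

\subsection{Dependence on initial conditions}

Gr\"onwall's inequality bounds the flow of~\eqref{eq:system} only exponentially in~$T_*$, and we need a polynomial bound.

\begin{lemma}
\label{lma:growth}
Consider a solution of~\eqref{eq:system} or of the model system with $\abs{v}\le3T_*^2$ at some time.
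The linearized flow along it between any two times is bounded by~$\Delta^C$, and the $k$th derivatives of the flow are $\Order(\Delta^{Ck})$.
Solutions of the two systems with the same initial values differ by $\Order(\lambda\Delta^C)$.
\end{lemma}

\begin{proof}
We begin with an autonomous equation
\begin{equation}
\label{eq:auto}
z''=\gamma z'+\tfrac12\Gamma q'(z),\qquad\gamma\in\{0,1\},\quad\Gamma\ge0,
\end{equation}
on an interval of length~$S$.
Suppose that $\Gamma$, $S$, $e^{\gamma S}$ and $\abs{z'}$ are at most a large number~$D$.
We claim that the linearized flow is bounded by a fixed power of~$D$.

The vector $Y=(z',z'')$ solves the linearized system.
Consider first an interval on which $\abs{Y}\le D^{-6}$.
There $z$ moves by at most $D^{-5}$.
If $z$ stays within $\frac1{10}$ of an integer, the linearized equation is $J''=\gamma J'-\Gamma J$.
Otherwise $z$ stays at distance at least $\frac1{20}$ from the integers.
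There $q'$ does not change sign on intervals of a fixed length, so $\abs{q''}=\Order(\abs{q'}^{1/2})$ by Taylor's formula.
As $\Gamma\abs{q'}\le4D^{-6}$, the linearized equation is $J''=\gamma J'+\Order(D^{-5/2})J$.
In both cases the linearized flow on the interval is bounded by $D^{c}$ with an absolute constant~$c$.

Apply this bound to~$Y$ itself.
If $\abs{Y}<D^{-c-6}$ at some time, then $\abs{Y}<D^{-6}$ at all times, and the claim follows.
Otherwise $\abs{Y}\ge D^{-c-6}$ throughout.
Write a solution of the linearized system as $c_1Y+c_2Y^\perp$.
The Wronskian $c_2\abs{Y}^2$ changes at most by the factor $e^{\gamma S}$, and $\abs{c_1'}=\Order(D\abs{c_2})$.
This proves the claim.

Now consider the model system with a fixed value of~$\beta$.
We split the time interval into five parts.
For $\abs{T}\ge T_*-\Delta$ the coefficient $\partial_z^2Q$ is $\Order(\Delta^{-2})$ on an interval of length~$\Delta$ and vanishes beyond it, so the bound is immediate.
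For $4\Delta\le\abs{T}\le T_*-\Delta$ the time variable $\log(\abs{T}-3\Delta+1/\eps)$ turns the system into~\eqref{eq:auto} with $\gamma=1$, $\Gamma=\beta\eps^{-2}$ and $S\le\log(2\Delta)$.
So the claim applies.

It remains to treat $\abs{T}\le4\Delta$.
If $\abs{v}\le\Delta^2$ at some such time, the system is an $\Order(\eps\Delta)$ perturbation of~\eqref{eq:auto} with $\gamma=0$, $\Gamma=\beta$ and $D=2\Delta^2$.
We fix $C_0$ so large that lemma~\ref{lma:ode}\ref{ode2} applies to this perturbation.
If $\abs{v}\ge\Delta^2$ throughout, put $U=\beta\partial_zQ/(2v)$.
Then $U$ and $U'-\frac12\beta\partial_z^2Q$ are $\Order(\Delta^{-2})$.
When $J''=\frac12\beta(\partial_z^2Q)J$, the pair $(J,\Delta(J'-UJ))$ therefore solves a linear system with coefficients $\Order(\Delta^{-1})$, and Gr\"onwall's inequality applies.

Multiplying the five bounds, and using Duhamel's formula for variations of~$b$, we obtain the bound~$\Delta^C$ for the model system.
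The other assertions follow from lemma~\ref{lma:ode}.
\end{proof}

A ray in the window crosses many guides, and their exact positions do not matter.

\begin{lemma}
\label{lma:phase}
Consider a solution of~\eqref{eq:system} or of the model system, with $\beta=1$ within distance $1/\Delta$ of~$b_0$.
Suppose that $\frac12\Delta^{-1/100}\le E\le2\Delta^{1/100}$ at some time in $[-2\Delta,2\Delta]$.
Let $G$ be $1$-periodic in~$z$, supported in $\abs{T}\le2\Delta$, and moderate as a function of $(T/\Delta,z,v,Kb)$.
If $z_0$ is changed and $(v_0,b_0)$ is kept fixed, then $\int G\,\der T$ changes by a negligible amount.
For the model system so does $E(-\frac32\Delta)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:energy} we have $\frac14\Delta^{-1/100}\le E\le3\Delta^{1/100}$ at all times.
So $v=\pm\sqrt{E+Q}$ keeps its sign, and we may use $z$ as time.
Let $U$ be the running integral of~$G$, and put
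\[
Y=(\Delta^{-1/2}T,\ \Delta^{1/4}E,\ Kb,\ \Delta^{-1}U).
\]
Since $E'=\Order(\Delta^{-1})$, we have $\der Y/\der z=\Delta^{-1/3}H(z,Y)$.
Here $H$ is periodic in~$z$, and all its $Y$-derivatives are bounded within unit distance of the solution.

Take $\Psi$ from lemma~\ref{lma:avg}.
For $0\le z_*\le1$ define $Y^*$ by
\[
\Psi(z,Y^*(z))=\Psi(z-z_*,Y(z-z_*)).
\]
The averaged equation is invariant under translations in~$z$.
Therefore $Y^*$ solves the original equation up to a negligible error.
For $\abs{T}>\frac32T_*$ the function~$H$ is independent of~$z$, so $Y^*(z)=Y(z-z_*)$ near both ends.
Thus $Y^*$ has the initial values $(z_0+z_*,v_0,b_0)$ and the same final value of~$U$ as~$Y$.
By lemmas~\ref{lma:growth} and~\ref{lma:ode}\ref{ode2} it differs negligibly from the true solution with these initial values.

For the model system $E'=0$ when $-2\Delta<T<-\Delta$.
So $\Psi$ does not change the energy there, and the last claim follows.
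\end{proof}

\subsection{The first moment}

For a solution of the model system with $\beta=1$ let
\[
g_0(z_0,v_0)=\int a(T/\Delta)\phi(z(T))\,\der T,\qquad
\mom=\iint_{\abs{v_0}\le\Delta}v_0\,g_0(z_0,v_0)\,\der z_0\,\der v_0.
\]
Here $\phi$ is not extended periodically, so $g_0$ is the data of a single guide.
It vanishes in the domain of integration unless $\abs{z_0}\le\Delta^C$.

\begin{lemma}
\label{lma:moment}
We have $\mom=\eps\bigl(\bar q\int(a')^2+o(1)\bigr)$, where $\bar q=\int_0^1q$.
In particular $\mom\ge K^{-1}$ for large~$K$.
\end{lemma}

\begin{proof}
By lemma~\ref{lma:visit} we may restrict to solutions that cross $z=0$ at a time $T\in[-2\Delta,2\Delta]$ with energy~$E$ in the window.
By~\eqref{eq:energy} they cross only once.
The symmetry $(z,v)\mapsto(-z,-v)$ shows that the two signs of~$v$ contribute equally.
The flow is Hamiltonian, so $\der z_0\,\der v_0=\frac12\der T\,\der E$.
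Hence, up to a negligible error,
\begin{equation}
\label{eq:mom}
\mom=\iint v_0\,g_0\,\der T\,\der E,
\end{equation}
where we take $v>0$.
Since $\mu_0=0$, formula~\eqref{eq:crossing} gives
\begin{equation}
\label{eq:g0}
\int g_0\,\der T=0,\qquad g_0=\Delta^{-1}a'(T/\Delta)\mu_1(E)+\Order(\Delta^{-2}).
\end{equation}

We next express $v_0$ in terms of $(T,E)$.
Put $\mathcal I(E)=\int_0^1\sqrt{E+q}\,\der z$, and let $E_0$ be the energy at the time $-\frac32\Delta$.
The solutions with a given~$v_0$ form a closed curve on the cylinder $\R/\Z\times\R$, and $\oint v\,\der z=v_0$ at all times.
At the time $-\frac32\Delta$ this curve has length at most~$\Delta^C$.
By lemma~\ref{lma:phase} the energy on it differs negligibly from~$E_0$.
Therefore $v_0-\mathcal I(E_0)$ is negligible.

Furthermore,
\[
E_0-E=\frac\eps\Delta\int_{-2\Delta}^Ta''(T'/\Delta)\,q(z(T')-\tfrac12)\,\der T'.
\]
Up to relative errors $\Order(\eps/E)$, the coordinate~$z$ increases by one in the time $2\mathcal I'(E)\le\Delta^{1/200}$.
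Up to the same errors, the integral of $q(z-\frac12)$ over that time is $\bar q/\sqrt E$, because $q(z)$ vanishes on the support of $q(z-\frac12)$.
Summing over these periods gives
\[
E_0-E=\eps\Bigl(\frac{\bar q\,a'(T/\Delta)}{2\sqrt E\,\mathcal I'(E)}+\Order(\Delta^{-3/4})\Bigr),
\]
and so
\[
v_0=\mathcal I(E)+\eps\Bigl(\frac{\bar q\,a'(T/\Delta)}{2\sqrt E}+\Order(\Delta^{-1/2})\Bigr).
\]
Insert this in~\eqref{eq:mom}.
The term $\mathcal I(E)$ drops out by the first identity in~\eqref{eq:g0}.
The second identity and the normalization in lemma~\ref{lma:phi} give the claim.
\end{proof}

\section{Lemmas in the whole layer}
\label{sec:plane}

\subsection{Rays that cross the guides transversally}

\begin{lemma}
\label{lma:flow}
We have $\Lambda(W)\le K^A$.
\end{lemma}

\begin{proof}
It suffices to bound the solutions of the Jacobi equation $J''+\mathcal KJ=0$ along a unit speed geodesic.
In a guide let $x_2=\delta\tilde z$, and write $x_2'=\theta w$.
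There $\abs{\nabla W}=\Order(\theta/\lambda)$, the second derivatives of~$W$ other than $\partial_2^2W$ are $\Order(\theta\lambda^{-2})$, and the curvature is $\mathcal K=-\frac12\partial_2^2W+\Order(\theta^2\lambda^{-2})$.
Where $\abs{w}\ge1$ put $U=-\partial_2W/(2x_2')$, and put $U=0$ outside the guides.
Then
\[
U=\Order(\lambda^{-1}\abs{w}^{-1}),\qquad U'-\mathcal K=\Order(\lambda^{-2}\abs{w}^{-1}).
\]
With $J_1=J'+UJ$ the Jacobi equation becomes
\begin{equation}
\label{eq:jacobi}
J'=J_1-UJ,\qquad J_1'=UJ_1+\Order(\lambda^{-2}\abs{w}^{-1})J.
\end{equation}
The coefficients are bounded as long as $\abs{w}\ge\lambda^{-2}$.

Suppose that $\abs{w}<\lambda^{-2}$ somewhere in the $i$th fan.
Then the line that approximates the geodesic, or the reverse of that line, has $\abs{s-s_i}=o(1/n)$.
So this happens during at most two crossings of fans, each of length $\Order(\lambda T_*)$.
If $\abs{w}\ge T_*^2$ throughout such a crossing, we apply Gr\"onwall's inequality to~\eqref{eq:jacobi} in the variables $(J,\lambda T_*J_1)$.
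Otherwise we apply lemma~\ref{lma:growth}, and changing coordinates costs a factor~$K^A$.
We have cut the geodesic into at most five pieces and bounded the growth on each by~$K^A$.
\end{proof}

\begin{lemma}
\label{lma:deflect}
Fix~$i$, and consider the half-rays that start along lines~$l$ with $\abs{s-s_i}<1/n$ and $\abs{p}\le R+3h$.
Up to a negligible error, such a half-ray leaves the fans with $t_j<t_i$ along the line $S(l)$.
Here $S$ is a smooth map, and $S-\mathrm{id}$ and all its derivatives with respect to $(ns,p)$ are $\Order(\theta\lambda)$.
\end{lemma}

\begin{proof}
Consider the crossing of one fan $j\ne i$, and put $d=\abs{s_i-s_j}\ge2\pi/n$.
The ray is transversal to the curves where $T$ is constant.
Its position is thus determined by~$T$ and by its tangent line $(s,p)$, and $b$ is a moderate function of $(s,p,\lambda T)$.
The outgoing lines through a point at radius~$t$ satisfy
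\[
\frac{\der s}{\der p}=\frac1{\sqrt{R_0^2-p^2}}-\frac1{\sqrt{t^2-p^2}},\qquad\frac{\der\psi}{\der p}=-\frac1{\sqrt{t^2-p^2}}.
\]
So $\sin(\psi-\psi(b))/(s-s_j)$ is moderate, and so is its reciprocal.

Write $(s,p)=(s^0,p^0)+\theta X$, where $(s^0,p^0)$ is the entering line.
By~\eqref{eq:ray},
\[
\frac{\der z}{\der T}=\frac{s-s_j}{\theta}\,m_1,\qquad\frac{\der X}{\der T}=m_2\,\partial_z\mathbf Q+\theta m_3.
\]
The functions $m_1^{\pm1}$, $m_2$ and~$m_3$ are moderate, and only $m_3$ depends on~$z$, periodically.
Use $z$ as time and $(T,X,(s^0-s_j)/d,p^0)$ as the unknown.
Then lemma~\ref{lma:avg} applies with the small parameter $\theta/d\le\theta n$.

Since $\partial_z\mathbf Q$ has zero mean, in the averaged system $\der X/\der T$ and all its derivatives are bounded by $\theta nK^{o(1)}$.
The change of variables is the identity where the ray enters and where it leaves the fan.
So up to a negligible error the crossing is described by a map~$S_j$ given by the averaged flow.
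All derivatives of $S_j-\mathrm{id}$ with respect to $(ns,p)$ are $\Order(\theta^2n^2)$.
Near the lateral edges of the fan, and for lines that miss it, $S_j$ is the identity.
The composition of at most~$n$ such maps differs from the identity by $\Order(\theta^2n^4)=\Order(\theta\lambda)$ in the same sense.
\end{proof}

\subsection{The data of the guides}

We call a function $\rho(s,p)$ \emph{slow} if $\norm{\partial_p^k\rho}_\infty\le K^{k+o(1)}$ for each $k\ge0$.
Nothing is required of the $s$-derivatives.
Let $\Pi$ be the projection onto the Fourier modes $e^{\mathrm{i}ms}$ with $\abs{m}\le K^2$.
Its norm on $L^\infty$ is $\Order(\log K)$, so it preserves slowness.

Call a guide \emph{active} if its axis has $\abs{p}\le R+2h$.
A ray that visits an active guide with energy in the window is within $\Order(\theta/\lambda)$ of its axis or of the reversed axis.
By lemma~\ref{lma:visit} we conclude that
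\begin{equation}
\label{eq:miss}
\text{active }F_{i,\tilde b}\text{ have negligible integrals over all rays that miss }B_{R+3h}.
\end{equation}

\begin{lemma}
\label{lma:data}
Let $\rho$ be slow and supported in $\{\abs{p}\le R'\}$, where $R'\le R+h$.
Suppose that $\Pi\rho=\rho$ and $\int\rho=0$.
There are a linear combination~$F$ of the active functions $F_{i,\tilde b}$, with coefficients $\Order(K^A)$, and a smooth function~$\Theta$ supported in $\{\abs{p}\le R'+1/K\}$, so that:
\begin{enumerate}[(1)]
\item\label{data1} $I^+F-\Theta$ is negligible on $\{\abs{p}\le R+3h\}$, and $\int\Theta$ is negligible.
\item\label{data2} $K^{-A}\Theta$ is slow, and $\norm{\Theta}_{C^k}=\Order(K^{A(k+1)})$ for all~$k$.
\item\label{data3} $K(\rho+\Pi\Theta)$ is slow.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrals over lines are taken over $\{\abs{p}\le R+3h\}$.
In the coordinates $(\psi,p)$, the vector field
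\[
V_t=\partial_\psi-\sqrt{t^2-p^2}\,\partial_p
\]
rotates a line about the point where it leaves~$B_t$.

\emph{Step 1: one guide.}
Let $\tilde l$ be the axis of an active guide, and let $\norm{u}_{C^2}\le1$.
We claim that
\begin{equation}
\label{eq:dipole}
\int u\,I^+F_{i,\tilde b}=\theta^2\delta\lambda\mom\,\bigl(V_{t_i}u(\tilde l)+\Order(\lambda K^2)\bigr).
\end{equation}
Since $\int F_{i,\tilde b}\,\der x=0$, Santal\'o's formula and~\eqref{eq:miss} show that $\int I^+F_{i,\tilde b}$ is negligible.
We may thus replace $u$ by $u-u(\tilde l)$.

A half-ray that makes a visit with energy in the window has entered that fan with $\abs{v_0}\le\Delta/2$.
By lemma~\ref{lma:visit} we may therefore restrict to $\abs{v_0}\le\Delta$ and $\abs{z_0-\tilde b/\delta}\le\Delta^C$.
For these half-rays, lemmas~\ref{lma:deflect} and~\ref{lma:growth} and the invariance of the measure give
\begin{align*}
u(l)-u(\tilde l)&=\theta\bigl(v_0V_{t_i}u(\tilde l)+\Order(\lambda\Delta^C)\bigr),\\
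I^+F_{i,\tilde b}(l)&=\lambda\bigl(g_0(z_0-\tilde b/\delta,v_0)+\Order(\lambda\Delta^C)\bigr),\\
\der s\,\der p&=\theta\delta\bigl(1+\Order(\lambda\Delta^C)\bigr)\,\der z_0\,\der v_0.
\end{align*}
Multiplying these and using $\mom\ge K^{-1}$ proves~\eqref{eq:dipole}.

\emph{Step 2: the coefficients.}
Let $\bar\rho(p)$ be the mean of~$\rho$ in~$s$.
Integrate $\rho-\bar\rho$ in~$s$ and $\bar\rho$ in~$p$.
This gives a vector field~$Z$ with $\operatorname{div}Z=\rho$, and it is supported in $\{\abs{p}\le R'\}$ because $\int\rho=0$.
The fields $V_{R+7h}$ and $V_{R+9h}$ form a moderate frame with a moderate inverse.
So $Z=Z_1V_{R+7h}+Z_2V_{R+9h}$, where the $Z_j$ are slow and have $C^1$ norms at most $K^{1+o(1)}$.

Let $j=1$ for odd~$i$ and $j=2$ for even~$i$, and define
\[
w_i(b)=\frac{4\pi}{n}\,\frac{Z_j(s_i,p(b))\,\abs{p'(b)}}{\theta^2\lambda\mom},\qquad F=\sum_{i,\tilde b}w_i(\tilde b)F_{i,\tilde b}.
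\]
Summing~\eqref{eq:dipole} gives Riemann sums for $\int Zu=-\int\rho u$, with mesh sizes $4\pi/n$ in~$s$ and $\delta$ in~$b$.
The radii~$t_i$ differ from $R+7h$ or $R+9h$ by $\Order(K^{-29})$.
Therefore, for all~$u$,
\begin{equation}
\label{eq:weak}
\int(\rho+I^+F)\,u=\Order(K^{-18})\norm{u}_{C^2}.
\end{equation}

\emph{Step 3: regularity in~$p$.}
Fix~$i$.
For $\abs{v_0}\le\Delta$ let $g_i(z_0,v_0,b_0)$ be the integral of $\sum_{\tilde b}w_i(\tilde b)F_{i,\tilde b}$ over the solution of~\eqref{eq:system}, where the sum runs over the guides of the corresponding shifted fan.
It has the form $K^A\int G\,\der T$ with $G$ as in lemma~\ref{lma:phase}.

The difference $g_i(z_0,v_0,b_0)-g_i(0,v_0,b_0)$ is negligible.
Indeed, if for some~$z_0$ the solution visits an active guide with energy in the window, this is lemma~\ref{lma:phase}.
If not, both terms are negligible by lemma~\ref{lma:visit}.
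Moreover,
\begin{equation}
\label{eq:gi}
g_i(0,v_0,b_0)=\sum_{\abs{m}\le\Delta^C}w_i(b_0+\delta m)\,g_{i,m}(v_0,b_0),
\end{equation}
where $g_{i,m}$ is the contribution of the $m$th guide with coefficient one.
By lemma~\ref{lma:growth} its $k$th derivatives are $\Order(\Delta^{C(k+1)})$.

Multiply~\eqref{eq:gi} by a fixed smooth function of $v_0/\Delta$ that equals one for $\abs{v_0}\le\Delta/2$ and vanishes for $\abs{v_0}\ge\Delta$.
Regard the result as a function of the entering line, and compose it with the map~$S$ of lemma~\ref{lma:deflect}.
This function is supported where $\abs{s-s_i}=o(1/n)$ and $\abs{p}\le R'+1/K$.
Extend it by zero, call it~$\Theta_i$, and put $\Theta=\sum_i\Theta_i$.

Half-rays with $\abs{s-s_i}\ge1/n$ or $\abs{v_0}\ge\Delta/2$ make no visit in the window in the $i$th fan.
So $I^+F-\Theta$ is negligible.
By step~1 the integral $\int I^+F$ is negligible too, and~\ref{data1} follows.

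In terms of the entering line, $b_0$ is moderate and $v_0$ is $(s-s_i)/\theta$ times a moderate function.
After composition with~$S$, all $p$-derivatives of $b_0$ and $v_0/\Delta$ are therefore bounded by $K^{o(1)}$ on the support of~$\Theta_i$.
By~\eqref{eq:gi} each $p$-derivative of~$\Theta_i$ costs at most a factor $K^{1+o(1)}$, and each $s$-derivative at most $K^{2}/\theta$.
This proves~\ref{data2}.

\emph{Step 4: low frequencies.}
By~\ref{data1} we may replace $I^+F$ by~$\Theta$ in~\eqref{eq:weak}.
Fix~$k$ and take $u=e^{-\mathrm{i}(ms+\xi p)}$.
We find that the Fourier transform of $\rho+\Theta$ is $\Order(K^{-14})$ for $\abs{m}\le K^2$ and $\abs{\xi}\le K^{1+1/(k+1)}$.
By~\ref{data2} larger values of $\abs{\xi}$ contribute less than any power of~$K$ to $\partial_p^k(\rho+\Pi\Theta)$.
Fourier inversion gives $\norm{\partial_p^k(\rho+\Pi\Theta)}_\infty=\Order(K^{k-10})$, which proves~\ref{data3}.
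\end{proof}

\subsection{The high frequencies}

The next lemma is purely Euclidean, as $W=0$ in $B_{R+6h}$.

\begin{lemma}
\label{lma:radon}
Let $H$ be smooth and supported in $\{\abs{p}\le R+2h\}$.
Suppose that $\Pi H=0$ and that $K^{-A}H$ is slow.
Then there is $F\in C_c^\infty(\{R+4h<\abs{x}<R+6h\})$ with $\int F\,\der x=0$ and $\norm{F}_{C^k}\le K^{o(1)}\norm{H}_{C^{k+2}}$, so that $I^+F-H$ is negligible on $\{\abs{p}\le R+3h\}$.
The integrals of~$F$ over lines with $\abs{p}\ge R+3h$ are negligible.
\end{lemma}

\begin{proof}
Take a moderate partition of unity in~$s$ with $\Order(1/h)$ elements, each supported where $y(s)$ is within $h/4$ of some point $y_*\in\partial B_{R_0}$.
Let $H_*$ be the product of~$H$ with one element, and define
\[
F_*(x)=-\frac1{2\pi^2}\operatorname{p.f.}\iint\frac{H_*(\psi,p)}{(p-x\cdot\nu)^2}\,\der p\,\der\psi,
\]
where p.f. denotes the finite part.
This is Radon's inversion formula~\cite{Hel99} applied to the even function $H_*(l)+H_*(\bar l)$, where $\bar l$ is the reverse of~$l$.
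We have $\norm{F_*}_{C^k}=\Order(\norm{H_*}_{C^{k+2}})$, and we will see that $F_*=\Order(\abs{x}^{-2})$ at infinity.
By the Fourier slice theorem, for each~$\psi$ the line integrals of~$F_*$ differ from $H_*(l)+H_*(\bar l)$ by a polynomial in~$p$.
The polynomial tends to zero at infinity, so it vanishes.

Let $\abs{x-y_*}\ge h/2$, and let $\psi_x(s)$ be the direction angle of $x-y(s)$.
Then
\[
p-x\cdot\nu=\abs{x-y(s)}\sin(\psi-\psi_x(s)).
\]
Use $s$ and $\vartheta=\psi-\psi_x(s)$ as variables of integration, and expand $H=\sum_{\abs{m}>K^2}e^{\mathrm{i}ms}H_m(p)$.
The $m$th term of $F_*(x)$ is
\[
\abs{x-y_*}^{-2}\operatorname{p.f.}\iint e^{\mathrm{i}ms}\,\frac{c_m(s,\vartheta)}{\sin^2\vartheta}\,\der s\,\der\vartheta,
\]
where the $k$th derivatives of~$c_m$ are at most $K^{A+k+o(1)}$, uniformly in $x$ and~$m$.
Each integration by parts in~$s$ gains a factor $K^{1+o(1)}/\abs{m}$.
Hence $\abs{x-y_*}^2F_*(x)$ is negligible.

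We may therefore cut $F_*$ off to the open disc of radius~$h$ about~$y_*$, with a negligible change in its line integrals.
A line with $\abs{p}\le R+3h$ meets this disc in at most one of its two halves.
If $H_*(l)\ne0$, it is the outgoing half of~$l$.
So $I^+F_*-H_*$ is negligible for such lines.
For $\abs{p}\ge R+3h$ we have $H_*(l)=H_*(\bar l)=0$.

Sum over the partition.
Since $\int H=0$, the sum has a negligible integral, which we remove by subtracting a multiple of a moderate bump function.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lma:layer}]
The bounds on~$W$ follow from~\eqref{eq:Wbounds} and lemma~\ref{lma:flow}.
For the second part we may assume that $\norm{\rho}_\infty=1$.
Mollify $\rho$ in $(s,p)$ at the scale $1/K$, using a kernel supported in the unit disc whose moments of orders $1,\dots,N$ vanish.
The result~$\rho_*$ is slow, has zero integral, and satisfies
\begin{equation}
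\label{eq:mollify}
\norm{\rho-\rho_*}_\infty\le K^{-k+o(1)}\norm{\rho}_{C^k}\quad\text{for }k\le N.
\end{equation}

Put $\rho_0=\Pi\rho_*$, and fix $\varphi\in C_c^\infty(-1,1)$ with $2\pi\int\varphi=1$.
For $j=0,\dots,N$ apply lemma~\ref{lma:data} to $K^j\rho_j$ and divide the resulting functions by~$K^j$.
This gives $F_j$ and~$\Theta_j$, and we put
\[
\rho_{j+1}=\rho_j+\Pi\Theta_j-\varphi(p)\int\Theta_j.
\]
If $P$ is large enough, then $K^{j+1}\rho_{j+1}$ is slow.
It has zero integral, it is fixed by~$\Pi$, and it is supported in $\{\abs{p}\le R+(j+2)/K\}$.
So the process can continue.

Now apply lemma~\ref{lma:radon} to
\[
H=-(1-\Pi)\Bigl(\rho_*+\sum_{j=0}^N\Theta_j\Bigr),
\]
and let $F$ be the sum of the resulting function and $F_0,\dots,F_N$.
Then $\int F\,\der x=0$ and $\norm{F}_{C^k}=\Order(K^{A(k+1)})$.
On $\{\abs{p}\le R+3h\}$ the function $I^+F+\rho_*$ differs negligibly from $\rho_{N+1}$, so it is $\Order(K^{-N})$.
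The integrals of~$F$ over rays that miss $B_{R+3h}$ are negligible by~\eqref{eq:miss} and lemma~\ref{lma:radon}.

Together with~\eqref{eq:mollify} this gives the required estimate on $\{\abs{p}\le R\}$.
A ray that meets $B_{R+3h}$ but misses $\overline{B_R}$ consists of two half-rays along whose lines $\rho=0$, so the estimate holds for it as well.
Finally we increase $A$ by one and take $K(N)$ large enough to absorb the implicit constants.
\end{proof}

\appendix

\section{Estimates for ordinary differential equations}

The vector fields below may depend on time, and their norms refer to the space variables.

\begin{lemma}
\label{lma:ode}
Let $D\ge10$, and let $\zeta$ be an integral curve of a vector field~$Y$ on an interval of length at most~$D$.
Suppose that the linearized flow along~$\zeta$ between any two times is bounded by~$D$.
Take all norms over the unit neighbourhood of~$\zeta$.
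\begin{enumerate}[(a)]
\item\label{ode1} If $\norm{Y}_{C^j}=\Order(D^{j+1})$ for $j\le k$, then the $k$th derivatives of the flow along~$\zeta$ are $\Order(D^{6k-5})$.
\item\label{ode2} Let $\norm{Y}_{C^2}\le D$ and $\eta\le D^{-7}$.
If a curve $\tilde\zeta$ meets $\zeta$ at some time and $\abs{\tilde\zeta'-Y(\tilde\zeta)}\le\eta$, then $\abs{\tilde\zeta-\zeta}\le2D^2\eta$.
If $\tilde\zeta$ is an integral curve of~$\tilde Y$ and $\norm{\tilde Y-Y}_{C^1}\le\eta$, then the linearized flow along~$\tilde\zeta$ is bounded by~$2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Duhamel's formula a source term in the linearized equation changes its solution by at most $D^2$ times the size of the source.

\ref{ode1}
The $k$th derivative of the flow solves the linearized equation with a source.
Each term of the source is a derivative of~$Y$ of some order $j\ge2$, times $j$ derivatives of the flow of total order~$k$.
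By induction such a term is $\Order(D^{j+1+6k-5j})=\Order(D^{6k-7})$.

\ref{ode2}
The running maximum~$d$ of $\abs{\tilde\zeta-\zeta}$ satisfies $d\le D^2(\eta+Dd^2)$, so $d\le2D^2\eta$ by continuity.
The coefficients of the two linearized equations then differ by at most $3D^3\eta\le\frac12D^{-2}$, and the last claim follows.
\end{proof}

\section{Averaging to all orders}

The following lemma is classical (see~\cite{Kru62}).
We include the proof because we use its last two assertions.

\begin{lemma}
\label{lma:avg}
Let $H(z,Y)$ be smooth and $1$-periodic in~$z$, and moderate in~$Y$ uniformly in~$z$.
Let $\eta>0$ be at most a fixed negative power of~$K$.
There are a $1$-periodic map $\Psi(z,Y)$ and a vector field $\bar H(Y)$ so that $(\Psi-Y)/\eta$ and $(\bar H-\int_0^1H\,\der z)/\eta$ are moderate in~$Y$, and
\[
\partial_z\Psi+\eta(\partial_Y\Psi)H=\eta\bar H(\Psi)+\Order(\eta^P).
\]
Thus $\Psi$ transforms $\der Y/\der z=\eta H$ into $\der Y/\der z=\eta\bar H$, up to a negligible error.

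If $H$ is independent of~$z$ for $Y$ in an open set, then $\Psi=Y$ there.
If a component of~$H$ vanishes for $Y$ in an open set, then so does the same component of $\Psi-Y$.
\end{lemma}

\begin{proof}
Put $\Psi=Y+\sum_{k=1}^P\eta^k\Psi_k$ and $\bar H=\sum_{k=1}^P\eta^{k-1}\bar H_k$, and expand the equation in powers of~$\eta$.
The $k$th coefficient gives $\partial_z\Psi_k=\bar H_k-G_k$, where $G_1=H$.
For $k\ge2$ the function~$G_k$ is $(\partial_Y\Psi_{k-1})H$ minus a sum of terms, each a derivative of some $\bar H_j$ applied to one or more of the~$\Psi_i$, with $i,j<k$.
We solve these equations recursively by
\[
\bar H_k=\int_0^1G_k\,\der z,\qquad\Psi_k=\int_0^z(\bar H_k-G_k)\,\der z'.
\]
The bounds follow from Taylor's formula, and the last two assertions follow by induction on~$k$.
\end{proof}

\end{document}
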